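# Nearly Efficient Combinatorial Auctions in Well-Connected Social Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller offers $m$ heterogeneous items in a social network of $n$ buyers. She knows only her neighbors, and everyone else must be invited by a competitor. It has been open how much welfare an auction can guarantee here if it is to make bidding and inviting truthful without running a deficit. We answer this for well-connected buyers, with both a negative and a positive result. With two items, a deterministic auction that always matches the optimal welfare of the seller's neighbors has unbounded inefficiency, even on a complete graph with one edge removed. Randomization and an arbitrarily small loss remove this obstacle. We propose the connectivity sampling mechanism (CSM), which is prior-free, incentive compatible and Sybil-proof for arbitrary valuations on every directed network. With probability $1-\varepsilon$, it allocates efficiently among a set that contains every buyer with $O(\frac m\varepsilon\log\frac n\varepsilon)$ disjoint paths from the seller. For gross substitutes, it also earns a $1-\varepsilon$ fraction of the VCG revenue from those buyers. A second mechanism covers any number of items, and markets without money, on highly connected undirected networks.

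## 1 Introduction

In a diffusion auction, news of the sale travels along the links of a social network, and each buyer decides whom to tell. Li et al. (2017) introduced the model and showed that the Vickrey–Clarke–Groves (VCG) mechanism can run a deficit in it. Their information diffusion mechanism (IDM) sells one item without a deficit. The winner of IDM values the item at least as much as every buyer whom no other single buyer can cut off from the seller. For one item, therefore, two disjoint paths are enough for a buyer's value to count in full. Some condition on the network is needed, since efficiency on all networks is incompatible with incentives, voluntary participation and budget balance (Takanashi et al. 2019).

Zhao (2021) posed two open questions. How much efficiency can be guaranteed with non-negative revenue? And can heterogeneous items be sold with invitation incentives, while keeping the revenue available from the seller's neighbors?

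For identical units, Liu, Lian and Zhao (2022) match the auction among the neighbors, and Fang et al. (2023) approximate the welfare of the buyers that their mechanism explores. Guo et al. (2025) treat single-minded buyers. Fang et al. (2024) and Li et al. (2024) give general constructions of incentive compatible combinatorial diffusion auctions. Zhang et al. (2026) obtain approximate efficiency for one item or identical units with bounded values, although their Sybil-proof multi-unit variant gives up this guarantee. To our knowledge, no earlier mechanism for heterogeneous items guarantees near-optimal welfare among the well-connected buyers.

The difficulty is that a buyer has some control over who counts as well connected. If the seller admits only the buyers with many disjoint paths, then withholding one invitation can disqualify a rival. Chen et al. (2022) observed this already for one item. With several items, removing a rival can also change everybody's bundle.

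This paper determines what can be recovered in spite of that control. Our contributions are as follows.

- We prove that the guarantee of IDM has no exact deterministic extension to two items, at any level of connectivity (Theorem 1).
- We propose CSM, which recovers the guarantee up to a factor $1-\varepsilon$ for arbitrary valuations, once a buyer has $O(\frac m\varepsilon\log\frac n\varepsilon)$ disjoint paths. Its incentives are exact on every network (Theorems 2 and 3). For gross substitutes, its expected revenue on every network is at least $1-\varepsilon$ times that of VCG among the neighbors (Theorem 4).
- We show how to run any strategy-proof mechanism on a network so that each member of an $\Omega(\varepsilon^{-2}\log n)$-connected subnetwork containing the seller takes part with probability $1-\varepsilon$ (Theorem 5). This includes housing and school choice, where exact guarantees meet known impossibilities (Kawasaki et al. 2021; Cho, Todo and Yokoo 2022).

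CSM uses three earlier ideas. Pricing a buyer against the market that exists without her invitations is due to Li et al. (2017). Probabilities that change by a bounded factor come from differential privacy (McSherry and Talwar 2007). Implementing an exactly scaled copy of a truthful allocation is in the spirit of Lavi and Swamy (2011). The new step is a coupling that implements all the buyers' different markets at once, at a cost governed by the number of winners.

Section 2 gives the model and Section 3 the impossibility. Sections 4 and 5 present the two mechanisms, and Section 6 concludes.

## 2 The Model

A seller $s$ owns a set $M$ of $m$ items. The buyers are named $1,\dots,n$, and the seller need not know $n$. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$, and a set $r_i$ of neighbors. Her utility is the value of her bundle minus her payment. The seller's neighbors form the set $r_s$.

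Buyer $i$ reports a valuation $v_i'$ and invites a set $r_i'\subseteq r_i$. The *reported network* $G$ has arcs from $s$ to $r_s$ and from each $i$ to $r_i'$. A mechanism sees only the buyers reachable from $s$ in $G$. The others receive nothing and pay nothing.

**Definition 1.** A possibly randomized mechanism is:

- *individually rational* (IR) if a buyer who reports her true valuation never has negative utility;
- *incentive compatible* (IC) if reporting $(v_i,r_i)$ maximizes the expected utility of $i$, whatever the others report;
- *weakly budget balanced* (WBB) if the sum of payments is never negative.

We use the model of Sybil attacks of Chen et al. (2022). A buyer may create fake identities with unused names and arbitrary reported valuations. Her identities may invite one another and her neighbors, but nobody else invites a fake identity. She collects the bundles of all her identities and makes all their payments.

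**Definition 2.** A mechanism is *Sybil-proof* if no such attack gives a buyer more expected utility than reporting $(v_i,r_i)$.

For a set $S$ of buyers, let $\mathrm{OPT}(S)$ be the largest reported welfare of an allocation to $S$. Fix a total order on all assignments of items to names, allowing unsold items. Let $f(S)$ be the first optimal allocation to $S$ in this order. Its *winners* $W(S)$ are the buyers with non-empty bundles, so $|W(S)|\le m$.

The VCG price of $i$ in $S$ is $\mathrm{OPT}(S\setminus\{i\})$ minus the value of the other buyers in $f(S)$. Let $\mathrm{Rev}(S)$ be the sum of these prices. For fixed $S$, VCG is truthful and IR, its prices are non-negative, and only winners pay.

Our guarantees are stated in terms of the following quantity.

**Definition 3.** The *connectivity* $\kappa(x)$ of a buyer $x$ is the smallest size of a set of other buyers that meets every path from $s$ to $x$ in $G$. We put $\kappa(x)=\infty$ for $x\in r_s$, and $T_k=\{x:\kappa(x)\ge k\}$.

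By Menger's theorem, a buyer outside $r_s$ has exactly $\kappa(x)$ internally disjoint paths from the seller. Note that $r_s\subseteq T_k$ for all $k$. In this notation, IDM has welfare at least $\mathrm{OPT}(T_2)$ when $m=1$.

Let $G^i$ be $G$ with the arcs out of $i$ deleted, and let $\kappa^i$ denote connectivity in $G^i$.

**Lemma 1.** *For all buyers $i$ and $x$, we have $\kappa(x)-1\le\kappa^i(x)\le\kappa(x)$. The function $\kappa^i$ depends neither on the report of $i$ nor on the reports of buyers unreachable in $G^i$.*

*Proof.* A set that separates $x$ from $s$ in $G$ also does so in $G^i$. If $Z$ separates $x\ne i$ from $s$ in $G^i$, then $Z\cup\{i\}$ does so in $G$. For $x=i$ the two connectivities are equal, since a simple path to $i$ uses no arc out of $i$. Finally, $\kappa^i$ is determined by the part of $G^i$ reachable from $s$. ∎

## 3 Deterministic Auctions in Social Networks

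One might hope that enough connectivity allows an exact combinatorial version of IDM. In this section we rule that out. Call a deterministic mechanism *safe* if its welfare is always at least $\mathrm{OPT}(r_s)$. Any mechanism that guarantees $\mathrm{OPT}(T_k)$ is safe.

Fix $m\ge2$, $k\ge2$, and a deterministic, safe, IR, IC and WBB mechanism. Let $r_s=\{1,\dots,k\}$, and let $x$ be one further buyer. Only two items, $a$ and $b$, have value.

- A neighbor of *type* $(\alpha,\beta)$ values $a$ at $\alpha$, $b$ at $\beta$, and both at $\max\{\alpha,\beta\}$.
- Buyer $x$ has value $t$ for any bundle containing both items, and zero for other bundles. We say that $x$ *wins* if she receives both.

For $B\subseteq r_s$ and a vector $v$ of neighbors' types, let $P(B,v,t)$ be the following profile. The neighbors all invite one another, $x$ invites all of them, and exactly the members of $B$ invite $x$. Each such profile is truthful for some network.

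We say that $v$ *blocks* $B$ if $x$ does not win in $P(B,v,t)$ for any $t>0$. In that case $x$ contributes no welfare, so safety forces an allocation that is optimal for the neighbors. The next two lemmas show how blocking persists.

**Lemma 2.** *Suppose that $v$ blocks $B$. Let $v_j'$ be a type with $v_j'(X)>v_j(X)$ for every bundle $X$ that neighbor $j$ receives in an allocation optimal for the neighbors under $v$. Then $(v_j',v_{-j})$ blocks $B$.*

*Proof.* Suppose that $x$ wins for some $t$ after the change. Then $j$ receives a worthless bundle and pays some amount $p'$. Before the change, at the same $t$, she receives a bundle $X$ as in the statement and pays some amount $p$. IC for her two types gives

$$v_j(X)-p\ \ge\ -p'\ \ge\ v_j'(X)-p,$$

a contradiction. ∎

**Lemma 3.** *Suppose that $v$ blocks $B$, and that a neighbor $j\notin B$ of type $(0,\beta)$ receives $b$ in every allocation optimal for the neighbors. Let $v^z$ be $v$ with her type replaced by $(0,z)$. Then $v^z$ blocks $B\cup\{j\}$ for some $z>\beta$.*

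*Proof.* We first note that if $x$ wins with value $t_0$, then she wins with every value $t>t_0$ and pays at most $t_0$. Indeed, let $p_0\le t_0$ be her payment at $t_0$. If she lost at $t$ and paid $p'$, IC would give $t_0-p_0\ge-p'\ge t-p_0$, which is false. So she wins at $t$, and by IC she pays at most $p_0$.

Write $B'=B\cup\{j\}$, and suppose that no $v^z$ with $z>\beta$ blocks $B'$. Put $z_0=\beta+1$, and choose $t_0$ such that $x$ wins in $P(B',v^{z_0},t_0)$. Put $z_1=\beta+t_0+1$. For large enough $t$, buyer $x$ wins in both $P(B',v^{z_0},t)$ and $P(B',v^{z_1},t)$. In both profiles $j$ gets a worthless bundle, so by IC she receives the same amount $h$ of money in both.

In the first profile, $x$ pays at most $t_0$, and by IR the other neighbors pay at most zero. Hence WBB gives $h\le t_0$.

In the second profile, $j$ could report $(0,\beta)$ and not invite $x$. This produces $P(B,v,t)$, where she receives $b$ and pays at most $\beta$. Hence IC gives $h\ge z_1-\beta=t_0+1$, a contradiction. ∎

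We now pass the item $b$ from one neighbor to the next, adding each to the inviters in turn.

**Theorem 1.** *Let $m\ge2$ and $k\ge2$. For every deterministic, safe, IR, IC and WBB mechanism and every $\delta>0$, there is a truthful profile on which the welfare is less than $\delta\cdot\mathrm{OPT}(T_k)$. Its network is the complete graph on $k+2$ vertices with one edge removed, and all buyers belong to $T_k$.*

*Proof.* For $j=0,\dots,k$, we construct types that block $\{1,\dots,j\}$, in which each $i\le j$ has a type $(\alpha_i,0)$ and each $i>j$ has type $(0,k+1-i)$. For $j=0$, blocking holds because $x$ is not invited.

Suppose that this has been done for $j-1$. Each neighbor wants only one item, and $j$ has the strictly highest value for $b$. Thus she receives $b$ in every optimal allocation. We change her type three times.

1. By Lemma 3, some larger type $(0,z)$ makes the vector block $\{1,\dots,j\}$. She still receives $b$ in every optimal allocation.
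2. Let $\bar\alpha=\max_{i<j}\alpha_i$, or zero if $j=1$, and put $y=\bar\alpha+z+2$. By Lemma 2, blocking persists when her type becomes $(y,z+1)$.
3. Any allocation that does not give her $a$ is now worth at most $\bar\alpha+z+1<y$ to the neighbors. So she receives $a$ in every optimal allocation. By Lemma 2, blocking persists when her type becomes $(y+1,0)$.

This completes the induction. For $j=k$, every neighbor invites $x$, so $\kappa(x)=k$, and yet $x$ never wins. The welfare is $\max_i\alpha_i$ for every $t$, whereas $\mathrm{OPT}(T_k)\ge t$. Take $t$ large. ∎

The theorem allows arbitrary rewards for inviting. The next section therefore relaxes determinism and exactness.

## 4 Connectivity Sampling Mechanism

Our mechanism admits buyers with probabilities that rise slowly with their connectivity. Fix $\varepsilon\in(0,1)$ and put

$$\lambda=e^{\varepsilon/(5m)},\qquad \eta_x=\frac{\varepsilon}{5x(x+1)},\qquad c=\Bigl(1-\frac\varepsilon5\Bigr)\lambda^{-m}.$$

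The numbers $\eta_x$ sum to $\varepsilon/5$ over all positive integers $x$. Define

$$q_x(t)=\begin{cases}0&\text{if }t\le1,\\ \min\{1,\eta_x\lambda^{t-2}\}&\text{if }t\ge2,\end{cases}$$

with $q_x(\infty)=1$. For a reported network, we use three families of probabilities:

$$p(x)=q_x(\kappa(x)),\qquad p^i(x)=q_x(\kappa^i(x)),\qquad \underline p(x)=\begin{cases}\eta_x&\text{if }\kappa(x)=2,\\ q_x(\kappa(x)-1)&\text{otherwise.}\end{cases}$$

Finally, let $D_i=\{x:\kappa(x)=2,\ \kappa^i(x)=1\}$.

**Definition 4 (Connectivity Sampling Mechanism, CSM).** Draw independent uniform numbers $\xi_0$ and $\xi_x$ from $[0,1)$, with one $\xi_x$ for each reachable buyer $x$. Form the sets

$$R=\{x:\xi_x<\underline p(x)\},\qquad S_i=\{x:\xi_x<p^i(x)\}.$$

Buyer $i$ is *eligible* if

$$i\in W(S_i)\quad\text{and}\quad W(S_i)\subseteq R\subseteq S_i.$$

An eligible buyer is *served* if $\xi_0<c/\theta_i$, where

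$$\theta_i=\prod_{x\in W(S_i)}\frac{\underline p(x)}{p^i(x)}\ \prod_{x\in D_i}(1-\eta_x).$$

A served buyer $i$ receives her bundle in $f(S_i)$ and pays her VCG price in $S_i$. Everyone else receives nothing and pays nothing.

Informally, $S_i$ is a personal market for buyer $i$, sampled as if she had invited nobody. Different personal markets may allocate the same item to different buyers, and the common set $R$ resolves these conflicts. The chance of passing the test against $R$ does depend on a buyer's report. The division by $\theta_i$ cancels that dependence exactly.

For example, let neighbors 1 and 2 value $a$ and $b$ respectively at 1, and let the other neighbors have no value. A buyer $x$ values the pair at 3. She is invited by $\ell\ge3$ neighbors, including 1 but not 2. There are three cases.

- If $\xi_x<q_x(\ell-1)$, then $x$ is eligible at price 2.
- If $\xi_x\ge q_x(\ell)$, then buyers 1 and 2 are eligible at price 0.
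- Otherwise, only buyer 1 is eligible.

Buyer 1 is served with probability $c\,(1-q_x(\ell-1))$, exactly as if she had not invited $x$.

For the analysis, let $S=\{x:\xi_x<p(x)\}$. We begin with two simple facts.

**Lemma 4.** *If $W(U)\subseteq U'\subseteq U$, then $f(U')=f(U)$. Consequently, CSM gives disjoint bundles to the served buyers.*

*Proof.* The allocation $f(U)$ is available in $U'$, and it is the first optimal allocation even among those available in $U$. Hence $f(U')=f(U)$. For each eligible buyer $i$ this gives $f(S_i)=f(R)$, so all served bundles belong to the one allocation $f(R)$. ∎

**Lemma 5.** *For all buyers $i$ and $x$, we have $\underline p(x)\le p(x)\le\lambda\underline p(x)$, and:*

1. *if $\kappa^i(x)\ge2$, then $\underline p(x)\le p^i(x)\le p(x)$;*
2. *if $\kappa^i(x)\le1$, then $p^i(x)=0$, while $\underline p(x)$ equals $\eta_x$ for $x\in D_i$ and zero otherwise.*

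*In particular, $R\subseteq S$, $R\setminus D_i\subseteq S_i\subseteq S$, and $S_i\cap D_i=\emptyset$.*

*Proof.* The function $q_x$ is non-decreasing, and $q_x(t+1)\le\lambda q_x(t)$ for $t\ge2$. Also $\underline p(x)=p(x)$ when $\kappa(x)\le2$. This gives the first claim.

If $\kappa^i(x)\ge2$, Lemma 1 gives $\max\{2,\kappa(x)-1\}\le\kappa^i(x)\le\kappa(x)$, which proves part 1. If $\kappa^i(x)\le1$, Lemma 1 gives $\kappa(x)\le2$, with equality exactly when $x\in D_i$. This proves part 2. ∎

The following lemma is the main step. It says that a buyer who wins in her personal market is served with a probability that no report can change.

**Lemma 6.** *We always have $c\le\theta_i\le1$. For every profile of reports, and every set $U$ with $\Pr[S_i=U]>0$ and $i\in W(U)$,*

$$\Pr[i\text{ is served}\mid S_i=U]=c.$$

*Proof.* Every $x\in W(S_i)$ has $p^i(x)>0$, and hence $\kappa^i(x)\ge2$. By Lemma 5, each of the at most $m$ ratios in $\theta_i$ lies in $[\lambda^{-1},1]$. The product over $D_i$ lies in $[1-\varepsilon/5,1]$. Thus $c\le\theta_i\le1$.

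Condition on $S_i=U$. This fixes $W(S_i)$ and $\theta_i$, and the variables $\xi_x$ remain independent. For $x\in W(U)$, the variable $\xi_x$ is uniform on $[0,p^i(x))$, so $x\in R$ with probability $\underline p(x)/p^i(x)$. For $x\in D_i$, the conditioning says nothing about $\xi_x$, so $x\notin R$ with probability $1-\eta_x$. The sets $W(U)$ and $D_i$ are disjoint.

By Lemma 5, $R\subseteq S_i$ holds exactly when $R\cap D_i=\emptyset$. Hence $i$ is eligible with conditional probability $\theta_i$. The independent test $\xi_0<c/\theta_i$ succeeds with probability $c/\theta_i\le1$, and the product is $c$. ∎

We can now prove the incentive properties.

**Theorem 2.** *For arbitrary valuations and on every network, CSM is IR, IC, Sybil-proof and WBB.*

*Proof.* A served buyer pays a VCG price, which lies between zero and her reported value for her bundle. Nobody else pays or is paid. This gives IR and WBB.

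Fix the reports of the other buyers, and suppose that $i$ is reachable. Let $u_i(U,v_i')$ be her true utility when VCG is run on $U$ and she reports $v_i'$. This is zero if she is not a winner. By Lemma 6, her expected utility in CSM is

$$c\sum_U\Pr[S_i=U]\,u_i(U,v_i').\tag{1}$$

The distribution of $S_i$ is determined by $\kappa^i$, so by Lemma 1 it does not depend on her report. Every possible member of $S_i$ is reachable without her invitations. Thus (1) does not depend on $r_i'$. By the truthfulness of VCG, every term is maximized at $v_i'=v_i$. This proves IC.

In a Sybil attack, every path to a fake identity passes through $i$. A fake identity therefore has connectivity at most one, belongs to no personal market, and is never served. It is also unreachable in $G^i$, so the distribution of $S_i$ is unchanged. The attacker's expected utility is again (1), which is at most her truthful utility. ∎

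Next we turn to welfare. Put

$$k^*=2+\Bigl\lceil\frac{5m}{\varepsilon}\ln\frac{5n(n+1)}{\varepsilon}\Bigr\rceil.$$

This number appears only in the analysis.

**Theorem 3.** *On every network, with probability at least $1-\varepsilon$, CSM outputs an efficient allocation for a set of buyers containing $T_{k^*}$. In particular, under truthful reports its expected welfare is at least $(1-\varepsilon)\,\mathrm{OPT}(T_{k^*})$.*

*Proof.* If $\kappa(x)\ge k^*$, then $\eta_x\lambda^{\kappa(x)-2}\ge1$. Hence $T_{k^*}\subseteq S$ always.

Let $F$ be the event that $S$ contains no buyer of connectivity exactly two. Then $\Pr[F]\ge1-\varepsilon/5$. On $F$, the set $R$ misses every $D_i$, so Lemma 5 gives

$$R\subseteq S_i\subseteq S\quad\text{for all }i.\tag{2}$$

Condition on a value of $S$ for which $F$ holds. Each $x\in S$ belongs to $R$ independently, with probability $\underline p(x)/p(x)\ge\lambda^{-1}$. So with conditional probability at least $\lambda^{-m}c$, we have both $W(S)\subseteq R$ and $\xi_0<c$.

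In that case, (2) and Lemma 4 give $f(S_i)=f(S)$ for every $i$. The eligible buyers are exactly $W(S)$, and all are served because $\theta_i\le1$. The output is then $f(S)$. Altogether, this happens with probability at least

$$(1-\varepsilon/5)\,\lambda^{-m}c=(1-\varepsilon/5)^2e^{-2\varepsilon/5}\ge1-\varepsilon.\qquad∎$$

With complements, VCG revenue can fall when buyers are added, so we state the revenue guarantee for substitutes. We use the following result of Ausubel and Milgrom (2002): *if all valuations are gross substitutes, then $S\mapsto\mathrm{OPT}(S)$ is submodular.* The class includes unit demand, and identical units with diminishing marginal values.

**Theorem 4.** *For gross substitutes valuations, the expected revenue of CSM on every network is at least*

$$(1-\varepsilon)\,\mathrm{Rev}(T_{k^*})\ \ge\ (1-\varepsilon)\,\mathrm{Rev}(r_s).$$

*Proof.* We first recall why $\mathrm{Rev}$ is monotone. By definition,

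$$\mathrm{Rev}(U)=\mathrm{OPT}(U)-\sum_{i\in U}\bigl(\mathrm{OPT}(U)-\mathrm{OPT}(U\setminus\{i\})\bigr).$$

When a buyer is added, her own term in the sum cancels the increase in $\mathrm{OPT}$. By submodularity, no other term increases.

Now condition on a value of $S$ for which $F$ holds, and fix $i\in W(S)$. The set $C=W(S)\cup W(S\setminus\{i\})$ has at most $2m$ members. Hence, with conditional probability at least $\lambda^{-2m}c$, we have $C\subseteq R$ and $\xi_0<c$.

In that case $i$ is served, as in the previous proof. Moreover, (2) and Lemma 4 give both $f(S_i)=f(S)$ and $f(S_i\setminus\{i\})=f(S\setminus\{i\})$. She therefore pays exactly her VCG price in $S$.

Payments are never negative, so summing over $i$ shows that the conditional expected revenue is at least $\lambda^{-2m}c\,\mathrm{Rev}(S)$. Since $T_{k^*}\subseteq S$, the expected revenue is at least

$$(1-\varepsilon/5)^2e^{-3\varepsilon/5}\,\mathrm{Rev}(T_{k^*})\ \ge\ (1-\varepsilon)\,\mathrm{Rev}(T_{k^*}).$$

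The second inequality of the theorem follows from $r_s\subseteq T_{k^*}$. ∎

By Lemma 4, only members of $W(R)$ can be eligible. CSM therefore needs polynomially many flow computations and $O(m)$ welfare maximizations, and it runs in polynomial time for gross substitutes.

Under (1), inviting neither helps nor hurts a buyer. The incentive can be made strict by replacing $c$ for buyer $i$ with $c\,(1-\varepsilon/(1+|r_i'|))$. Every buyer with positive expected utility then strictly prefers to invite all her neighbors. This costs a further factor $1-\varepsilon$ and gives up Sybil-proofness.

## 5 Random Relay Mechanism

The connectivity required by CSM grows with the number of items. In this section we remove that dependence, under the stronger assumption that the buyers of interest form a highly connected undirected subnetwork.

Let $g$ be any strategy-proof and IR mechanism defined for every set of agents, with or without money. An agent left out of $g$ keeps her outside option. We divide the agents at random into those who influence the market and those who trade in it. Such a division has been used in impartial selection (Alon et al. 2011) and for interdependent values (Eden et al. 2019).

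**Definition 5 (Random Relay Mechanism).** Make each agent a *relay* independently with probability $\varepsilon/2$. An agent is *active* if she is not a relay and $G$ has a path from $s$ to her whose interior vertices are all relays. Run $g$ on the active agents, and leave out the rest.

We use the following theorem of Censor-Hillel et al. (2017). *There is a constant $\beta$ such that, if the vertices of a $k$-connected undirected graph on $h$ vertices are sampled independently with probability $\rho\ge\beta\sqrt{(\ln h)/k}$, then the sample induces a connected graph with probability at least $1-1/h$.*

**Theorem 5.** *On every network and for every choice of relays, the random relay mechanism is IR and IC. There is also a constant $C$ with the following property. Suppose that the reported network contains, with arcs in both directions, a $k$-connected graph $H$ on $h$ vertices that includes $s$, where $k\ge C\varepsilon^{-2}\ln h$. Then each agent of $H$ is active with probability at least $1-\varepsilon$.*

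*Proof.* A relay keeps her outside option whatever she reports. The active set depends only on the invitations of the seller and the relays, so no other agent can change it. IR and IC thus follow from those of $g$.

Put $\rho=\varepsilon/2$. Choose $C$ so large that the sampling theorem applies, $k\ge4/\varepsilon$, and $\rho(k-1)\ge2\ln h$. Let $Q$ be the set of relays in $H$. For the analysis, form $Q'$ by adding $s$ to $Q$ with probability $\rho$. Then $H[Q']$ is connected except with probability $1/h$.

Every vertex of $H$ has at least $k-1$ neighbors in $H$ other than $s$. Hence all vertices have a neighbor in $Q$, except with probability at most $he^{-\rho(k-1)}\le1/h$.

When both events hold, $H[Q\cup\{s\}]$ is connected, and every agent of $H$ outside $Q$ is active. A given agent is therefore inactive with probability at most $\rho+2/h\le\varepsilon$. ∎

Three consequences follow.

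- **Combinatorial auctions.** Take $g$ to be VCG. Restricting an optimal allocation to the active buyers shows that the expected welfare is at least $1-\varepsilon$ times the optimum among the buyers of $H$, for any number of items.
- **Housing markets.** Take $g$ to be top trading cycles. The active agents obtain the core allocation of their market, and may trade with one another whether or not they are neighbors.
- **School choice.** Take $g$ to be student-proposing deferred acceptance. Removing students never hurts those who remain (Gale and Sotomayor 1985). So each student of $H$, with probability at least $1-\varepsilon$, does at least as well as in the student-optimal stable matching of the whole population.

## 6 Conclusions and Future Work

We have studied the sale of heterogeneous items when buyers control one another's access to the market. No amount of connectivity lets a deterministic auction reproduce the single-item welfare guarantee exactly. With randomization, connectivity $O(\frac m\varepsilon\log\frac n\varepsilon)$ recovers a $1-\varepsilon$ fraction of it for arbitrary valuations, with exact incentives and no subsidy.

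Our benchmarks omit buyers of low connectivity, and they extend beyond the seller's neighbors only when she has sufficiently many of them. We do not know whether the factors $m$ and $\log n$ in $k^*$ are necessary. It also remains open whether either of our two relaxations suffices alone: a deterministic mechanism with a small loss, or a randomized one with none.
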